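\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\def\Bin{\mathrm{Bin}}

\title{\bf Exact coverage of model-free Bayesian intervals\\ for binary experimental data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a randomized experiment with a binary outcome, the randomization supplies a likelihood, and hence posterior intervals for the average causal effect, without any outcome model. We prove that such intervals, corrected by one observation in each arm, have guaranteed coverage in finite samples. Under monotonicity this holds for every completely randomized experiment and every level. Without monotonicity the error probability at most doubles. With equal allocation, a version of the interval needs neither monotonicity nor doubling. At every one-sided level below $1/16$, it is valid for all potential outcomes in matched-pair and Bernoulli experiments and, after a random pairing of the units, in completely randomized and stratified experiments. The intervals involve no search over nuisance parameters, and they extend Fisher's and McNemar's exact tests to nonzero average effects.

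\bigskip
\noindent{\bfseries Keywords}: Average causal effect; Fisher's exact test; Likelihood ratio order; McNemar's test; Probability matching; Randomization inference.
\end{abstract}

\section{Introduction}

A randomized experiment with a binary outcome yields a $2\times2$ table. Once the potential outcomes are fixed, the distribution of this table is determined by the assignment mechanism \citep{neyman,copas}. \citet{dm} used that distribution as a likelihood and proposed Bayesian intervals for the average causal effect. Their proposal raises two questions. Does a posterior interval cover the true effect over repeated randomizations, although it averages over an unknown baseline? And what happens when some units are harmed by treatment, so that the monotonicity assumption behind the posterior is false?

This paper gives finite-sample answers. Under monotonicity, a slightly corrected form of their posterior is calibrated at every table of potential outcomes, up to one observation in each arm. Harmed units can at most double its error probability. With equal allocation, we give a posterior interval that keeps its nominal coverage for any number of harmed units. To our knowledge, no finite-sample coverage guarantee was known for a posterior interval in this problem.

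Exact intervals have so far been built in other ways. \citet{rh} inverted randomization tests over all tables compatible with the data. After \citet{ld}, \citet{acl} reduced the work for $N$ units to $O(N\log N)$ tests with equal arms and $O(N^2)$ tests in general. \citet{zhang} reached $O(\log N)$ tests for matched pairs and balanced Bernoulli designs, and \citet{lss} treated stratified designs. These intervals guard against the worst completion of the data, which can be costly when events are rare. Other exact intervals combine two attributable effects by Bonferroni's inequality \citep{rh,wilson} or use concentration inequalities \citep{sandoval,freidling}. The closest result is due to \citet{sdt}. They proved that Fisher's test with equal arms and McNemar's test are valid for the hypothesis of zero average effect, and that Fisher's $p$-value is valid after doubling for any allocation. Their results concern the single value zero, whereas an interval requires a test of every value.

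Our construction also has antecedents. \citet{altham} read Fisher's $p$-value as a posterior probability, and our rank variable is in the spirit of the upper and lower probabilities of \citet{dempster}. It is a finite-population counterpart of the melded intervals of \citet{fpb}, which were designed for independent samples. The idea of bounding a rejection probability by an average of posterior probabilities, using likelihood ratio inequalities, appears in the proof of Gaffke's conjecture by \citet{vt}. Their theorem concerns independent variables whose means all obey one bound. Here the two arms are dependent, and only the sum of the individual effects is specified.

Section~\ref{sec:setup} defines the posterior. Section~\ref{sec:mono} treats monotone effects, and Section~\ref{sec:nomono} removes that assumption. Section~\ref{sec:length} gives the lengths of the intervals, Section~\ref{sec:ill} works out two examples, and Section~\ref{sec:disc} describes what remains open. The proofs are in the Appendix.

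\section{Potential Outcomes, Observed Data, and the Posterior}
\label{sec:setup}

Each of $N$ units has fixed potential outcomes $Y_i(1),Y_i(0)\in\{0,1\}$. Let $N_{jk}$ count the units with $(Y_i(1),Y_i(0))=(j,k)$; these four counts form the Science Table. Write $p_w=N^{-1}\sum_iY_i(w)$ and $\tau=p_1-p_0$. We work with the total effect
\[
d=N\tau=N_{10}-N_{01}.
\]
A completely randomized experiment treats $N_1\ge1$ units chosen uniformly at random and leaves $N_0\ge1$ as controls. We observe $X_1$ successes under treatment and $X_0$ under control, and put $\widehat\tau=X_1/N_1-X_0/N_0$.

Arrange $N_1$ letters T and $N_0$ letters C in uniformly random order. Let $t_x$ be the position of the $x$th T and $s_y$ the position of the $y$th C, with $t_0=0$ and $s_{N_0+1}=N+1$. For $0\le x\le N_1$ and $0\le y\le N_0$, define
\begin{equation}\label{eq:D}
D_{x,y}=t_x-s_{y+1}+1\{t_x<s_{y+1}\},\qquad F(x,y;d)=P(D_{x,y}\le d).
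\end{equation}
Equivalently,
\begin{equation}\label{eq:F}
F(x,y;d)=
\begin{cases}
P(t_x\le s_{y+1}+d),& d\ge0,\\
P(t_x+|d|<s_{y+1}),& d\le0.
\end{cases}
\end{equation}
The function $F$ is nonincreasing in $x$ and nondecreasing in $y$ and $d$. Conditioning on $s_{y+1}$ or on $t_x$ expresses it as a single sum of Hypergeometric tail probabilities. At $d=0$ it is the probability that the first $x+y$ letters include at least $x$ letters T, which is Fisher's one-sided $p$-value.

The lower limit for $d$ is the quantile
\[
L=\min\{d':F(X_1,X_0;d')>\alpha\}.
\]
To obtain the upper limit, exchange the two arms, compute the lower limit, and change its sign. Our results for $L$ therefore apply to both limits. The next proposition explains why $L$ is a Bayesian limit.

\begin{prop}\label{prop:bayes}
Let $x\ge1$ and $y<N_0$, and delete one treated success and one control failure from the data. For the remaining $N-2$ units, take the prior that chooses $N_{01}=0$ or $N_{10}=0$ with equal probability and is then uniform over the Science Tables with that property. Under the posterior, $D_{x,y}$ has the distribution of the total effect, increased by one when the choice is $N_{01}=0$.
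\end{prop}

Given the choice $N_{01}=0$, this is the uniform-prior posterior of \citet{dm} for the reduced data.

\section{Coverage Under Monotonicity}
\label{sec:mono}

We begin with effects that all have the same sign. The sign need not be known.

\begin{assumption}\label{as:mono}
(Monotonicity) Either $N_{01}=0$ or $N_{10}=0$.
\end{assumption}

Put $F(N_1+1,y;d)=F(x,-1;d)=0$.

\begin{theorem}\label{thm:mono}
In every completely randomized experiment satisfying Assumption~\ref{as:mono}, and for every $\alpha\in(0,1)$,
\[
P\{F(X_1,X_0;d)\le\alpha\}\ \le\ \alpha\ \le\ P\{F(X_1+1,X_0-1;d)<\alpha\}.
\]
In particular, $P(L>d)\le\alpha$.
\end{theorem}

Both inequalities hold at each fixed Science Table, with no averaging over the prior. The first gives coverage. The second shows that there is little conservatism to remove: had we changed one outcome in each arm in favor of treatment, the error probability would be at least $\alpha$ at every monotone table.

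The proof follows the observed counts as the unknown baseline increases with $d$ held fixed. They trace a random lattice path, and $F(x,y;d)$ is the probability that this path leaves row $y$ at or beyond $x$. An ordering of the times at which the path crosses the boundary of the rejection region then bounds the rejection probability by an average of values of $F$ on that boundary.

\section{Coverage Without Monotonicity}
\label{sec:nomono}

\subsection{Arbitrary allocation}

The effect of harmed units on the same limit is bounded.

\begin{theorem}\label{thm:double}
Let $r=\min(N_{10},N_{01})$. In every completely randomized experiment, and for every $\alpha\in(0,1)$,
\[
P(L>d)\le\frac{\alpha}{P\{\Bin(2r,1/2)\ge r\}}\le2\alpha .
\]
No constant smaller than $2$ is valid simultaneously for all designs, tables and levels.
\end{theorem}

Thus the limit computed at level $\alpha/2$ is exact without any assumption. The bound $2\alpha$ at $d=0$ is due to \citet{sdt}, who used a different argument.

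\subsection{Equal allocation}

The factor $2$ can be removed in designs with the following structure.

\begin{assumption}\label{as:coin}
There are fixed numbers $\delta_i,\delta_i'\in\{-1,0,1\}$ with $d=\sum_i(\delta_i+\delta_i')$. Independently for each $i$, we observe $\delta_i$ or $\delta_i'$ with probability $1/2$ each.
\end{assumption}

This restricts only the design. In a matched-pair experiment, $\delta_i$ and $\delta_i'$ are the two possible treated-minus-control differences in pair $i$. In a Bernoulli experiment with treatment probability $1/2$, take $\delta_i=Y_i(1)$ and $\delta_i'=-Y_i(0)$.

Let $K_+$ and $K_-$ count the observed values equal to $1$ and to $-1$. Define $G(x,y;d)$, for $x,y\ge0$, by \eqref{eq:D} with the random arrangement replaced by an infinite sequence of independent letters, each equally likely to be T or C. Let $Z_{r,j}$ be the number of failures before the $r$th success in fair trials, plus an independent $\Bin(j,1/2)$ variable. Then \eqref{eq:F} becomes
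\begin{equation}\label{eq:G}
G(x,y;d)=
\begin{cases}
P(Z_{y+1,d}\ge x),& d\ge0,\\
P(Z_{x,|d|}\le y),& d\le0.
\end{cases}
\end{equation}
At $d=0$ this is McNemar's one-sided exact $p$-value. The counting argument for Proposition~\ref{prop:bayes} also makes $G$ a posterior distribution function, now for the counts $(x-1,y)$. The flat prior is on the number of pairs $\{\delta_i,\delta_i'\}$ equal to $\{1,-1\}$ and on the number equal to $\{1,0\}$ or, in the other direction, to $\{0,-1\}$. Put
\[
L^*=\min\{d':G(K_+,K_-;d')>\alpha\}.
\]

\begin{theorem}\label{thm:equal}
Under Assumption~\ref{as:coin}, $P(L^*>d)\le\alpha$ for every $\alpha\in(0,1/16)$, whatever the potential outcomes.
\end{theorem}

The range of $\alpha$ includes two-sided intervals at the levels $90\%$, $95\%$ and $99\%$. The theorem allows any number of helped and harmed units, and the limit is still a quantile of one explicit distribution.

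Now consider a completely randomized experiment with equal arms, or a stratified experiment with equal arms in every stratum. Match treated units to controls uniformly at random within strata, ignoring the outcomes. All combinations of a matching and an assignment that treats one unit per pair are equally likely. Given the matching, we therefore have a matched-pair experiment. \citet{sandoval} use a related representation of complete randomization.

\begin{corollary}\label{cor:pair}
In these experiments, for any number and sizes of strata, the limit $L^*$ computed from the random matching satisfies $P(L^*>d)\le\alpha$ for all potential outcomes and all $\alpha\in(0,1/16)$.
\end{corollary}

The probability here includes the matching. To avoid a randomized answer, one may report the largest value that $L^*$ reaches or exceeds for a fraction at least $1-\beta$ of the matchings. By Markov's inequality, its error probability is at most $\alpha/(1-\beta)$.

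\section{The Length of the Intervals}
\label{sec:length}

The variance formula in \citet[Proposition 5]{dm} gives $\mathrm{var}(\widehat\tau)\le VN/(N-1)$, with equality under monotonicity, where
\[
V=\frac{p_1(1-p_1)}{N_1}+\frac{p_0(1-p_0)}{N_0}-\frac{|\tau|(1-|\tau|)}{N}.
\]
This is the sharp bound of \citet{robins}. Let $z_\alpha$ be the upper $\alpha$ quantile of the standard Normal distribution.

\begin{prop}\label{prop:length}
Fix $\alpha\in(0,1/2)$.

(a) Consider completely randomized experiments in which $N_1/N$, $p_1$ and $p_0$ converge to limits in $(0,1)$. Then $L/N=\widehat\tau-z_\alpha V^{1/2}+o_P(N^{-1/2})$, and $\limsup P(L>d)\le\alpha$ with or without monotonicity.

(b) As $K_++K_-\to\infty$,
\[
L^*=2(K_+-K_-)-\{z_\alpha+o(1)\}\{4(K_++K_-)-2|K_+-K_-|\}^{1/2}.
\]
In the setting of (a), with equal arms and a random matching, this gives
\[
L^*/N=\widehat\tau-z_\alpha(V+\tau^2/N)^{1/2}+o_P(N^{-1/2}).
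\]
\end{prop}

So $L$ attains the sharp variance bound. The assumption-free limit $L^*$ pays an extra $\tau^2/N$ in variance. It attains the bound when $\tau\to0$, and its interval is asymptotically shorter than Neyman's when the limit of $|\tau|$ lies in $(0,1/2)$. By (b), the length on the scale of $d$ depends on the number of nonzero observations and not on $N$.

\section{Illustration}
\label{sec:ill}

Suppose that $10{,}000$ units are randomized to two equal arms and that no events occur. For $j\ge0$,
\[
F(0,0;-j)=\binom{5000}{j}\Big/\binom{10000}{j},\qquad G(0,0;-j)=2^{-j}.
\]
With $\alpha=0.025$, both methods give the $95\%$ interval $[-5,5]$ for $d$. The second does so for every matching, and it is valid without monotonicity by Corollary~\ref{cor:pair}.

For comparison, the tables with $N_{11}=0$ and $N_{10}+N_{01}=5000$ are compatible with these data. Under each of them, $X_1-X_0$ is a shifted Hypergeometric variable with mean $d/2$ and standard deviation about $25$. Inverting difference-in-means tests over all compatible tables therefore retains values of $|d|$ as large as about $98$.

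Next, suppose that a matched-pair experiment has ten discordant pairs, all favoring treatment. By \eqref{eq:G}, $G(10,0;d)=2^{-10}(3/2)^d$ for $0\le d\le10$. This first exceeds $0.025$ at $d=8$. With $97.5\%$ confidence, the helped units outnumber the harmed units by at least eight, regardless of the number of concordant pairs.

\section{Discussion}
\label{sec:disc}

Posterior quantiles derived from the randomization can serve as exact confidence limits. With equal allocation, the posterior that ignores harmed units already protects against them, so no sensitivity analysis is needed to secure coverage.

Two gaps remain. For unequal allocation without monotonicity, our finite-sample bound is $2\alpha$, and using it lengthens a $95\%$ interval by about $14\%$ in large samples. For equal arms, the bound $\alpha$ relies on the auxiliary matching. We conjecture that $L$ itself has error probability at most $\alpha$ at conventional levels for every Science Table. We have not proved this. The example that makes the constant in Theorem~\ref{thm:double} sharp has $\alpha$ near $1/2$, so it does not contradict the conjecture.

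\section*{Appendix}

We prove the theorems first and then the propositions. Binomial coefficients $\binom{n}{r}$ vanish unless $0\le r\le n$, and points of $\mathbb Z^2$ are compared coordinatewise. For nonnegative sequences, $f\preceq g$ means that $f(i)g(j)\ge f(j)g(i)$ whenever $i<j$. If $f\preceq g$ and $f'\preceq g'$, then $ff'\preceq gg'$. Log-concave sequences are understood to have no internal zeros. We use the standard fact that convolution with a log-concave sequence preserves both $\preceq$ and log-concavity \citep{karlin}.

The basic tool concerns a random path in $\mathbb Z^2$ that starts at $(-1,0)$, moves by unit steps to the right or upward, and eventually leaves each of the rows $0,\ldots,\bar y$. One moment is marked as the present, and $Q$ is the position then. Steps taken by that moment are \emph{early}, and the others are \emph{late}. Let $U^-(z)$ and $U^+(z)$ be the probabilities of an early and a late upward step from the site $z$. Define $E^-(z)$ and $E^+(z)$ likewise for steps to the right.

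\begin{lemma}\label{lem:cross}
Let $0\le c_0\le\cdots\le c_{\bar y}$ be integers, and let $R=\{(x,y):0\le y\le\bar y,\ x\ge c_y\}$. Suppose that
\begin{equation}\label{eq:order}
U^-(z)E^+(z')\ge U^+(z)E^-(z')
\end{equation}
whenever $z=(x,y)\in R$ and $z'=(c_{y'}-1,y')$ satisfy $y<y'\le\bar y$ and $x<c_{y'}$. Then
\[
P(Q\in R)\le\max_{0\le y\le\bar y}P(\text{the path leaves row $y$ at an abscissa}\ge c_y).
\]
\end{lemma}

\begin{proof}
Put $c_{\bar y+1}=\infty$. The path enters $R$ in row $y$ only by stepping right from $(c_y-1,y)$. It exits from row $y$ only by stepping up from a site with $c_y\le x<c_{y+1}$. Let $e_y$ and $o_y$ be the probabilities of these two events, and let $e_y^-$ and $o_y^-$ be the probabilities that they occur early.

Let $\theta_y$ be the largest value of $e_{y'}^-/e_{y'}$ over $y\le y'\le\bar y$ with $e_{y'}>0$, or zero if there is no such $y'$. Then $1\ge\theta_0\ge\cdots\ge\theta_{\bar y+1}=0$ and $e_y^-\le\theta_ye_y$. Summing \eqref{eq:order} over the exit sites of row $y$ gives $o_y^-e_{y'}\ge o_ye_{y'}^-$ for $y'>y$. Hence $o_y^-\ge\theta_{y+1}o_y$, and
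\[
P(Q\in R)=\sum_y(e_y^--o_y^-)\le\sum_y(\theta_ye_y-\theta_{y+1}o_y)
=\sum_y(\theta_y-\theta_{y+1})\Big(\sum_{i\le y}e_i-\sum_{i<y}o_i\Big).
\]
The last factor is the probability that the path is in $R$ just before it leaves row $y$. The weights $\theta_y-\theta_{y+1}$ are nonnegative and sum to at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
List the units of type $(1,1)$ first, then the $|d|$ units with a nonzero effect, then those of type $(0,0)$. Their treatment labels form a uniformly random arrangement of T and C, from which we build a path.

If $d\ge0$, step right to $(0,0)$, and step right again for each T among the first $d$ letters. In round $j=0,\ldots,N-d-1$, step right if letter $j+d+1$ is T, and then step up if letter $j+1$ is C. After the last round the abscissa is $N_1$; continue straight up.

If $d<0$, put $e=|d|$. Step up for each C among the first $e$ letters, and then step right to abscissa $0$. In round $j=0,\ldots,N-e-1$, step up if letter $j+e+1$ is C, and then step right if letter $j+1$ is T. After the last round the ordinate is $N_0$; step up once more.

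In both cases, mark as the present the moment when $N_{11}$ rounds are complete, so that $Q=(X_1,X_0)$. By \eqref{eq:F}, for $0\le x\le N_1$ the path leaves row $y$ at an abscissa $\ge x$ with probability $F(x,y;d)$.

If the set $\{F(\cdot,\cdot;d)\le\alpha\}$ is nonempty, it has the form in Lemma~\ref{lem:cross} with $c_{\bar y}\le N_1$, apart from sites with $x>N_1$ that the path never visits. It remains to check \eqref{eq:order} for $z=(x,y)$ and $z'=(x',y')$ with $0\le x\le x'<N_1$ and $0\le y<y'\le N_0$. The two steps in question can occur only during the rounds. The numbers of arrangements for which they occur in round $j$ are
\[
\begin{array}{c|c|c}
&\text{up from }(x,y)&\text{right from }(x',y')\\ \hline
\rule{0pt}{16pt}d\ge0&\binom{j}{y}\binom{d}{x+y-j}\binom{N-1-d-j}{N_1-x}&\binom{j}{y'}\binom{d}{x'+y'-j}\binom{N-1-d-j}{N_1-x'-1}\\[6pt]
d<0&\binom{j}{x}\binom{e}{x+y-j}\binom{N-1-e-j}{N_0-y-1}&\binom{j}{x'}\binom{e}{x'+y'-j}\binom{N-1-e-j}{N_0-y'}
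\end{array}
\]
For $i\le i'$ and fixed $n$, we have the following relations between functions of $j$:
\[
\binom ji\preceq\binom j{i'},\qquad \binom n{i-j}\preceq\binom n{i'-j},\qquad \binom{n-j}{i'}\preceq\binom{n-j}{i}.
\]
Comparing factor by factor, each left entry of the table is $\preceq$ the right entry. Summing the defining inequality over $j<N_{11}\le j'$ gives \eqref{eq:order}. Lemma~\ref{lem:cross} now yields the first inequality of the theorem.

Let $F'$ be the function $F$ for the experiment with the arms exchanged. For $x<N_1$ and $y\ge1$, exchanging the letters in \eqref{eq:D} turns the rank variable for the counts $(y,x)$ into $1-D_{x+1,y-1}$. Thus $F'(y,x;-d)=1-F(x+1,y-1;d)$. For $x=N_1$ or $y=0$, the same relation holds with $\le$, by our convention. Applying the first inequality to $F'$,
\[
P\{F(X_1+1,X_0-1;d)\ge\alpha\}\le P\{F'(X_0,X_1;-d)\le1-\alpha\}\le1-\alpha. \qedhere
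\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Select $r$ units of type $(1,0)$ and $r$ of type $(0,1)$. We redraw their types in two ways, independently across units and independently of the assignment. In the first, each becomes $(1,1)$ or $(0,0)$ with equal probability. In the second, each becomes $(1,0)$ or $(0,1)$ with equal probability. Either way, given the assignment, their observed outcomes are independent fair coins. So $(X_1,X_0)$ has the same distribution under both schemes.

Every table drawn by the first scheme is monotone with total effect $d$. By Theorem~\ref{thm:mono}, the event $\{F(X_1,X_0;d)\le\alpha\}$ has probability at most $\alpha$ under both schemes. Let $g(j)$ be its probability when $j$ of the selected units have type $(1,0)$ and the others have type $(0,1)$. Changing a unit from $(0,1)$ to $(1,0)$ raises $X_1$ or lowers $X_0$, so $g$ is nondecreasing. The true table has $j=r$. With $J\sim\Bin(2r,1/2)$,
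\[
\alpha\ge E\,g(J)\ge g(r)P(J\ge r)\ge g(r)/2 .
\]

For sharpness, take $N_1=N_0=N_{10}=N_{01}=m$, so that $d=0$ and $X_1=X_0$. By symmetry of the Hypergeometric distribution,
\[
F(x,x;0)=\frac12+\frac12\binom mx^2\Big/\binom{2m}{2x}.
\]
This tends to $1/2$ as $m\to\infty$ with $x/m\to1/2$. Since $X_1/m\to1/2$ in probability, $P(L>0)\to1$ for every $\alpha>1/2$.
\end{proof}

Theorem~\ref{thm:equal} needs three more lemmas. We identify an array on $\mathbb Z^2$ with its generating function in $(\xi,\eta)$, and put
\[
u=(1+\xi)/2,\qquad v=(1+\eta)/2,\qquad w=(\xi+\eta)/2 .
\]

\begin{lemma}\label{lem:tp}
Let $\mu=u^lv^kw^a$, and let $\mu'$ be the convolution of $\mu$ with a distribution on $\{h\in\mathbb Z^2:h\ge0\}$. Then $\mu(z)\mu'(z')\ge\mu(z')\mu'(z)$ whenever $z\le z'$.
\end{lemma}

\begin{proof}
Up to a constant factor,
\[
\mu(x,y)=\sum_i\phi_y(i)\binom l{x-i},\qquad \phi_y(i)=\binom ai\binom k{y-a+i}.
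\]
Each $\phi_y$ is log-concave, and $\phi_{y+1}\preceq\phi_y$. Hence the rows of $\mu$ are log-concave and $\mu(\cdot,y+1)\preceq\mu(\cdot,y)$. By symmetry, the columns are also log-concave.

The support of $\mu$ is given by $0\le x\le a+l$, $0\le y\le a+k$ and $a\le x+y\le a+l+k$. It therefore contains the rectangle spanned by any two of its comparable points. On such a rectangle, all pure and mixed second differences of $\log\mu$ are nonpositive. Summing them gives
\[
\mu(z')\mu(z-h)\le\mu(z)\mu(z'-h)\qquad(z\le z',\ h\ge0)
\]
when the left side is positive. Otherwise this inequality is trivial. Averaging over $h$ proves the lemma.
\end{proof}

The next lemma locates a mode near a mean, as \citet{darroch} did for sums of Bernoulli variables.

\begin{lemma}\label{lem:mode}
Let $B=B_{l,k}=u^lv^k/(1-w)$ and $\Lambda=2(x-y)-l+k$.

(a) $B(x,y)\ge B(x,y-1)$ if $\Lambda\ge3$, and also if $l=0$ and $\Lambda\ge0$.

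(b) $B(x,y)\le B(x-1,y)$ if $k=0$ and $\Lambda\ge3$.
\end{lemma}

\begin{proof}
We may take $x,y\ge0$, so that $B(x,y)>0$. The coefficient of $1/(1-w)$ at $(\rho,\sigma)\ge0$ is
\[
\binom{\rho+\sigma}{\rho}2^{-\rho-\sigma}=2\int_0^\infty e^{-2\lambda}\frac{\lambda^{\rho+\sigma}}{\rho!\,\sigma!}\,d\lambda .
\]
Give $(I,J,\lambda)$ the distribution proportional to
\[
\binom lI\binom kJe^{-2\lambda}\frac{\lambda^{\rho+\sigma}}{\rho!\,\sigma!},\qquad \rho=x-I\ge0,\quad\sigma=y-J\ge0 .
\]
We first show that
\begin{equation}\label{eq:claim}
B(x-1,y)<B(x,y)\quad\Longrightarrow\quad 2(x-y)-l+2EJ<3 .
\end{equation}
Let $f_\lambda$ be the mass function of a $\Bin(l,1/2)$ variable plus an independent Poisson variable with mean $\lambda$. Put $\psi(\lambda)=f_\lambda(x-1)/f_\lambda(x)$. Then $E(\rho\mid\lambda)=\lambda\psi(\lambda)$ and $E\psi(\lambda)=B(x-1,y)/B(x,y)<1$.

Since $f_\lambda\preceq f_{\lambda'}$ for $\lambda<\lambda'$, the function $\psi$ is nonincreasing, so $\lambda$ and $\psi(\lambda)$ have nonpositive covariance. Given $(I,J)$, the variable $\lambda$ is Gamma with mean $(\rho+\sigma+1)/2$. Thus
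\[
E\rho\le E\lambda\,E\psi(\lambda)<E\lambda=(E\rho+E\sigma+1)/2,
\]
that is, $E\rho-E\sigma<1$. Shifting the index $I$ by one gives $E\{I/(l+1-I)\}\le B(x-1,y)/B(x,y)<1$. By Jensen's inequality, $2EI<l+1$. Because $x-y=E\rho-E\sigma+EI-EJ$, these two bounds give \eqref{eq:claim}. Taking $k=0$ proves (b).

We prove (a) by induction on $k$. Put $\Delta_k(y)=B_{l,k}(x,y)-B_{l,k}(x,y-1)$, and suppose that $\Delta_k(y)<0$ although one of the two hypotheses holds. We claim that $2EJ\ge k$. This is clear for $k=0$. For $k\ge1$, we have $2\Delta_k(y)=\Delta_{k-1}(y)+\Delta_{k-1}(y-1)$. Replacing $(k,y)$ by $(k-1,y-1)$ increases $\Lambda$, so $\Delta_{k-1}(y-1)\ge0$ by induction. Hence $\Delta_{k-1}(y)<0$, and
\[
EJ=\frac{k\,B_{l,k-1}(x,y-1)}{B_{l,k-1}(x,y-1)+B_{l,k-1}(x,y)}>\frac k2 .
\]

The array $(1-w)B$ is nonnegative, so $2B(x,y)\ge B(x-1,y)+B(x,y-1)$. As $\Delta_k(y)<0$, this gives $B(x-1,y)<B(x,y)$. Then \eqref{eq:claim} yields $\Lambda<3$, contradicting the first hypothesis.

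If $l=0$, then $E\{2\sigma/(x+\sigma)\}=B(x,y-1)/B(x,y)>1$, with $0/0$ read as $0$. Therefore $E\sigma>x$, by concavity if $x\ge1$ and directly if $x=0$. So $y=E\sigma+EJ>x+k/2$. This means $\Lambda<0$, contradicting the second hypothesis.
\end{proof}

\begin{lemma}\label{lem:move}
Let $x,y\ge0$ and $G(x,y;d)\le\alpha<1/16$. Then $2(x-y)-d\ge5$. Moreover, $G(x-1,y;d-2)\le\alpha$ if $x\ge1$, and $G(x,y-1;d+2)\le\alpha$ if $y\ge1$.
\end{lemma}

\begin{proof}
Let $H_{r,j}$ and $h_{r,j}$ be the distribution and mass functions of $Z_{r,j}$, and put $\Delta_{r,j}(i)=h_{r,j}(i)-h_{r,j}(i-1)$. For $r\ge1$ we have $2h_{r,j}(i)=B_{0,j}(r-1,i)=B_{j,0}(i,r-1)$. Lemma~\ref{lem:mode} gives
\begin{equation}\label{eq:signs}
\Delta_{r,j}(i)\ge0\ \text{ if }2i\le2r+j-2,\qquad \Delta_{r,j}(i)\le0\ \text{ if }2i\ge2r+j+1 .
\end{equation}
For $r=0$, \eqref{eq:signs} is a property of the Binomial distribution. The generating function of $Z_{r,j}$ is $(2-\eta)^{-r}v^j$. The identities $v^2-\eta=(1-\eta)^2/4$ and $1-(2-\eta)v^2=(1-\eta)^2(2+\eta)/4$ therefore give
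\begin{align*}
4\{H_{r,j+2}(i)-H_{r,j}(i-1)\}&=\Delta_{r,j}(i),\\
4\{H_{r,j}(i)-H_{r-1,j+2}(i)\}&=2\Delta_{r,j}(i)+\Delta_{r,j}(i-1).
\end{align*}

Write $\Lambda=2(x-y)-d$. Call $(x,y;d)\mapsto(x-1,y;d-2)$ an $x$-move, and $(x,y;d)\mapsto(x,y-1;d+2)$ a $y$-move. Both preserve $\Lambda$. Let $M(x,y)=G(x,y;0)=P\{\Bin(x+y,1/2)\ge x\}$, with $M(x,-1)=0$. Unimodality of the Binomial distribution gives $M(x,y)\ge M(x-1,y-1)$ for $x>y$. By \eqref{eq:G}, \eqref{eq:signs} and the two identities, the moves decrease $G$ by the following amounts:
\[
\begin{array}{l|l|l}
\text{move}&4\times\text{decrease in }G&\text{nonnegative if}\\ \hline
x\text{-move},\ d\ge2&-\Delta_{y+1,d-2}(x-1)&\Lambda\ge3\\
x\text{-move},\ d=1&2\{M(x,y)-M(x-1,y-1)\}&\Lambda\ge1\\
x\text{-move},\ d\le0&2\Delta_{x,-d}(y)+\Delta_{x,-d}(y-1)&\Lambda\ge2\\
y\text{-move},\ d\le-2&\Delta_{x,-d-2}(y)&\Lambda\ge4\\
y\text{-move},\ d=-1&2\{M(x,y)-M(x-1,y-1)\}&\Lambda\ge3\\
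y\text{-move},\ d\ge0&-2\Delta_{y+1,d}(x-1)-\Delta_{y+1,d}(x-2)&\Lambda\ge7
\end{array}
\]

Suppose that $\Lambda\le4$. Lower $d$ until $\Lambda=4$. Make $x$-moves until $x=0$, and then $y$-moves until $y=0$; all these $y$-moves have $d\le-2$. None of these operations increases $G$, so $G(x,y;d)\ge G(0,0;-4)=1/16$.

Suppose next that $d\ge0$ and $\Lambda\le6$. Raise $x$ until $\Lambda\in\{5,6\}$, and make $x$-moves until $d\in\{0,1\}$. At that point $x=y+3$. Thus the original value satisfies $G(x,y;d)\ge M(y+3,y)\ge M(3,0)=1/8$.

Consequently, $G(x,y;d)<1/16$ implies $\Lambda\ge5$, and it implies $\Lambda\ge7$ if $d\ge0$. Under these conditions neither move increases $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Let $a,l,k,b_+,b_-$ be the numbers of indices for which $\{\delta_i,\delta_i'\}$ equals $\{1,-1\}$, $\{1,0\}$, $\{0,-1\}$, $\{1,1\}$ and $\{-1,-1\}$, respectively. Then $d=l-k+2(b_+-b_-)$, and $(K_+-b_+,K_--b_-)$ has generating function $u^lv^kw^a$. By repeated use of Lemma~\ref{lem:move},
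\[
G(K_+,K_-;d)\le\alpha\quad\Longrightarrow\quad G(K_+-b_+,K_--b_-;l-k)\le\alpha .
\]
So we may assume that $b_+=b_-=0$ and $d=l-k$. Let
\[
R=\{(x,y):x\ge0,\ 0\le y\le a+k,\ G(x,y;d)\le\alpha\}.
\]
This set has the form in Lemma~\ref{lem:cross}. By Lemma~\ref{lem:move}, $2(x-y)-d\ge5$ on $R$. Lemma~\ref{lem:mode}(a) then gives
\begin{equation}\label{eq:tail}
B_{l',k'}(x-1,y)\ge B_{l',k'}(x-1,y-1)\qquad\text{if }(x,y)\in R\text{ and }l'-k'=d .
\end{equation}

\emph{The path.} A horizontal or vertical \emph{trial} is a step in that direction taken with probability $1/2$. All trials are independent. If $d\ge0$, step right to $(0,0)$ and make $d$ horizontal trials. If $d<0$, make $|d|$ vertical trials and then step right to abscissa $0$. The position now has generating function $b=u^d$ or $b=v^{|d|}$.

Next play $\min(l,k)$ rounds of the first kind, each a vertical trial followed by a horizontal trial. Then play infinitely many rounds of the second kind, each a single step that is equally likely to go right or up. The present is the moment when $a$ rounds of the second kind are complete. Thus $Q$ has the distribution of $(K_+,K_-)$. Let $\mu_j$ be the distribution of the position at the start of round $j$, and let $S$ be the sum of $\mu_j$ over the late rounds.

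\emph{The ordering condition.} Take $z$ and $z'$ as in Lemma~\ref{lem:cross}, and put $z''=z'-(0,1)$. Then $0\le z\le z''\le z'$, and the steps in \eqref{eq:order} can occur only during the rounds.

By Lemma~\ref{lem:tp}, once $\mu_j(z')-\mu_j(z'')$ is positive, it is never negative at a later round. Its sum over all rounds of the second kind is $B_{l,k}(z')-B_{l,k}(z'')$, which is nonnegative by \eqref{eq:tail}. Every tail of that sum is therefore nonnegative. In particular, $S(z')\ge S(z'')$.

All late rounds are of the second kind, so $U^+(z)=S(z)/2$ and $E^+(z')=S(z')/2$. An early round $j$ contributes $\mu_j(z)/2$ to $U^-(z)$. It contributes $\{\mu_j(z')+\mu_j(z'')\}/4$ to $E^-(z')$ if it is of the first kind, and $\mu_j(z')/2$ otherwise. By Lemma~\ref{lem:tp},
\[
\mu_j(z')S(z)\le\mu_j(z)S(z'),\qquad \mu_j(z'')S(z)\le\mu_j(z)S(z'')\le\mu_j(z)S(z').
\]
Summing over the early rounds proves \eqref{eq:order}.

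\emph{Comparison with $G$.} Consider the same path with $i$ rounds of the first kind. For $x\ge0$, let $P_i(x,y)$ be the probability that it leaves row $y$ at an abscissa $\ge x$. Then
\[
P_i(x,y)=\frac12\sum_{x'\ge x}C_i(x',y),\qquad C_i=b\sum_{j<i}(uv)^j+\frac{b(uv)^i}{1-w},
\]
and $P_0(x,y)=G(x,y;d)$ by \eqref{eq:G}. Put $B=b(uv)^i/(1-w)$, which equals $B_{l',k'}$ for some $l'-k'=d$. Since $uv-w=(1-\xi)(1-\eta)/4$, we have $C_{i+1}-C_i=(1-\xi)(1-\eta)B/4$. The sum over $x'$ telescopes, and for $(x,y)\in R$,
\[
P_{i+1}(x,y)-P_i(x,y)=-\tfrac18\{B(x-1,y)-B(x-1,y-1)\}\le0
\]
by \eqref{eq:tail}. Hence $P_{\min(l,k)}(x,y)\le G(x,y;d)\le\alpha$ on $R$. Lemma~\ref{lem:cross} gives $P(L^*>d)=P(Q\in R)\le\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bayes}]
For $a,e\ge0$, the number of arrangements with $s_{y+1}=a+1$ and $t_x=a+e+2$ is
\[
\binom ay\binom e{x-1+y-a}\binom{N-2-a-e}{N_1-x}.
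\]
This also counts the assignments that produce the reduced data when $N_{11}=a$, $N_{10}=e$ and $N_{01}=0$. Likewise, the number of arrangements with $t_x=a+1$ and $s_{y+1}=a+e+2$ is
\[
\binom a{x-1}\binom e{x-1+y-a}\binom{N-2-a-e}{N_0-y-1}.
\]
This counts the assignments that produce the reduced data when $N_{11}=a$, $N_{01}=e$ and $N_{10}=0$. The prior gives equal weight to all choices of the direction, $a$ and $e$. So the posterior is the distribution of these quantities induced by $(t_x,s_{y+1})$. Finally, $D_{x,y}=e+1$ in the first case and $D_{x,y}=-e$ in the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}]
(a) Let $N_1/N\to\pi$, and consider data with $x/N_1\to q_1$ and $y/N_0\to q_0$, both in $(0,1)$. Let $T(n)$ count the letters T among the first $n$ positions. Then $t_x\le n$ means $T(n)\ge x$, and $s_{y+1}\le n$ means $n-T(n)\ge y+1$. Apply the finite-population central limit theorem \citep{hajek} to $T(n)$ at positions within $O(N^{1/2})$ of $Nx/N_1$ and $Ny/N_0$. It shows that
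\[
N^{-1/2}(t_x-Nx/N_1,\ s_{y+1}-Ny/N_0)\to(-\zeta_1/\pi,\ \zeta_0/(1-\pi))
\]
in distribution. Here $(\zeta_1,\zeta_0)$ is centered Normal, with covariances $\pi(1-\pi)\{\min(q_i,q_j)-q_iq_j\}$. The difference of the two limits has the positive variance
\[
\frac{q_1(1-q_1)}{\pi}+\frac{q_0(1-q_0)}{1-\pi}-|q_1-q_0|(1-|q_1-q_0|).
\]
The standardized quantiles of $D_{x,y}$ therefore converge. The observed proportions converge in probability to the limits of $p_1$ and $p_0$, which gives the expansion of $L$.

For coverage, pass to a subsequence on which $N\,\mathrm{var}(\widehat\tau)$ converges. Its limit is at most that of $NV$. Apply the central limit theorem to $\widehat\tau$ if this limit is positive, and Chebyshev's inequality if it is zero.

(b) Let $A(n)$ be the number of letters T minus the number of letters C among the first $n$ independent letters. Then $t_x=2x-A(t_x)$ and $s_{y+1}=2(y+1)+A(s_{y+1})$. As $x+y\to\infty$, both $t_x-2x$ and $s_{y+1}-2y$ are $O_P\{(x+y)^{1/2}\}$. Kolmogorov's maximal inequality then gives
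\[
t_x-s_{y+1}=2(x-y)-A(2x)-A(2y)+o_P\{(x+y)^{1/2}\}.
\]
The sum $A(2x)+A(2y)$ is asymptotically Normal with variance $4(x+y)-2|x-y|$, which proves the first expansion.

Under a random matching, $K_+-K_-=N\widehat\tau/2$. Given the data, the number of pairs with two successes is Hypergeometric with mean $X_1X_0/N_1$. Hence $K_++K_-=N(p_1+p_0-2p_1p_0)/2+o_P(N)$. Substituting these expressions gives the second expansion.
\end{proof}

\end{document}
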